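\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tow}{tow}

\begin{document}

\title{Induced Ramsey numbers without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conlon, Dellamonica, La Fleur, R\"odl, and Schacht used hypergraph containers to bound the induced Ramsey number of a hypergraph in terms of its ordinary Ramsey number. We give a short elementary proof of their theorem, with a better bound: if $F$ is $k$-uniform and has $t$ vertices and $\ell\geq1$ edges, then $\rind(F;q)\leq(2qt)^{10k\ell}\,r(F;q)^{3t+1}$. The proof is based on a greedy recoloring procedure, and its only outside tool is Hoeffding's inequality.
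\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $k$-uniform hypergraph. Its \emph{Ramsey number} $r(F;q)$ is the least order of a complete $k$-uniform hypergraph whose edges cannot be colored with $q$ colors without creating a monochromatic copy of $F$. For the \emph{induced Ramsey number} $\rind(F;q)$, the host may be any $k$-uniform hypergraph $G$, but the monochromatic copy has to be induced, meaning that its vertices span no further edges of $G$.

That $\rind(F;q)$ is finite is due to Deuber~\cite{D75}, Erd\H{o}s, Hajnal, and P\'osa~\cite{EHP75}, and R\"odl~\cite{R73} when $k=2$, and to Ne\v{s}et\v{r}il and R\"odl~\cite{NR77} and Abramson and Harrington~\cite{AH78} in general. For graphs on $t$ vertices, Arag\~ao, Campos, Dahia, Filipe, and Marciano~\cite{ACDFM} recently proved that $\rind(F;q)\leq q^{O(qt)}$ for $q\geq2$, settling a conjecture of Erd\H{o}s. In the case of two colors there are now shorter proofs by Nenadov~\cite{N26} and Axenovich~\cite{A26}, both based on the Sauer--Shelah lemma.

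These recent results concern graphs only, and they do not compare $\rind(F;q)$ with $R=r(F;q)$. Such a comparison, valid in every uniformity, was found by Conlon, Dellamonica, La Fleur, R\"odl, and Schacht~\cite{CDLRS}. They showed that, for suitable positive constants $c_1,c_2,c_3$,
\begin{equation}\label{eq:old}
\rind(F;q)\leq 2^{c_1k\ell^3\log(qt\ell)}R^{c_2k\ell^2+c_3t\ell}
\end{equation}
whenever $F$ has $t$ vertices and $\ell\geq1$ edges. Their proof rests on the hypergraph container theorem~\cite{BMS15,ST15}, as does its recent adaptation to edge-ordered hypergraphs by Balko and Gli\v{s}i\'c~\cite{BG26}. The container theorem has since been given shorter proofs~\cite{BDTT19,NP25}, but we know of no earlier proof of~\eqref{eq:old} that avoids it. Here we prove a stronger estimate from scratch.

\begin{theorem}\label{thm:main}
Let $k$ and $q$ be positive integers. Every $k$-uniform hypergraph $F$ with $t$ vertices and $\ell\geq1$ edges satisfies
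\[
\rind(F;q)\leq(2qt)^{10k\ell}R^{3t+1},\qquad\text{where } R=r(F;q).
\]
\end{theorem}

For $q\geq2$ we have $2qt\leq(qt\ell)^2$ and $3t+1\leq4t\ell$. Hence Theorem~\ref{thm:main} gives~\eqref{eq:old}, with logarithms to base $2$, for $c_1=20$, $c_3=4$, and any $c_2>0$. For $q=1$, inequality~\eqref{eq:old} is trivial, as $\rind(F;1)=R=t$.

We also recover the main application in~\cite{CDLRS}. Write $\tow_1(x)=x$ and $\tow_{i+1}(x)=2^{\tow_i(x)}$. For fixed $k\geq3$ and $q\geq2$, Erd\H{o}s and Rado~\cite{ER52} proved that $R\leq\tow_k(O(t))$. Since $\ell\leq t^k$, substituting this into Theorem~\ref{thm:main} gives the following.

\begin{corollary}[\cite{CDLRS}]
For fixed $k\geq3$ and $q\geq2$, every $k$-uniform hypergraph $F$ on $t$ vertices satisfies $\rind(F;q)\leq\tow_k(O(t))$.
\end{corollary}

The host in~\cite{CDLRS} is a random hypergraph so sparse that monochromatic copies of $F$ outnumber noninduced ones, and containers are used to count monochromatic copies at that density. We count induced copies directly, which allows a host of density about $1/\binom tk$. Given a coloring of the host, we greedily build a coloring of a complete $R$-partite hypergraph that imitates it. This model has many monochromatic copies of $F$ by the definition of $R$, and we pass from the model back to the host one $k$-set at a time.

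The ideas involved have well-known antecedents. Lemma~\ref{lem:model} below is a one-sided dense model theorem in the spirit of Green and Tao~\cite{GT08}, and dense models were used to transfer Ramsey's theorem to random hypergraphs by Conlon and Gowers~\cite{CG16}. The greedy procedure is a variant of those of Frieze and Kannan~\cite{FK99} and of Trevisan, Tulsiani, and Vadhan~\cite{TTV09}. The device of correcting a model on part of one of its own level sets appears in work on multicalibration~\cite{HKRR18}. The return to the host is the usual telescoping proof of the dense counting lemma (see, for instance,~\cite{CFZ14}). We do not use any results from these papers.

\section{Proof of Theorem~\ref{thm:main}}

For $B\subseteq[n]^k$, write $\mu(B)=|B|/n^k$. Partitions are ordered and may have empty parts. We will compare a coloring with its model on the following sets, which are familiar from communication complexity~\cite{BNS92}.

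\begin{definition}
A \emph{cylinder intersection} is a set of the form $A_1\cap\dots\cap A_k$, where, for each $h\in[k]$, membership in $A_h\subseteq[n]^k$ does not depend on the $h$th coordinate.
\end{definition}

For $k=2$ these are just the product sets. In general there are at most $2^{kn^{k-1}}$ cylinder intersections, while a random subset of $[n]^k$ involves $n^k$ independent choices. The next lemma exploits this gap. It uses Hoeffding's inequality~\cite{H63}, which states that a sum of at most $N$ independent $\{0,1\}$-valued random variables differs from its mean by more than $\lambda>0$ with probability at most $2\exp(-2\lambda^2/N)$.

\begin{lemma}\label{lem:model}
Let $k,q,m$ be positive integers, let $0<p<1$, and put $n=(k+q)m^3$. There is a set $S\subseteq[n]^k$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:non} Every cylinder intersection $A$ satisfies $\mu(A\setminus S)\geq(1-p)\mu(A)-1/m$.
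\item\label{it:col} For every partition $(S_1,\dots,S_q)$ of $S$ there is a partition $(C_1,\dots,C_q)$ of $[n]^k$ such that, for every cylinder intersection $A$ and every $i\in[q]$,
\[
\mu(A\cap S_i)\geq\frac pq\,\mu(A\cap C_i)-\frac2m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{move} is a triple $(A,i,j)$, where $A$ is a cylinder intersection and $i,j\in[q]$. It acts on a partition $(C_1,\dots,C_q)$ of $[n]^k$ by transferring $A\cap C_i$ from $C_i$ to $C_j$, so it does nothing if $i=j$. The number of moves is at most $q^22^{kn^{k-1}}\leq\exp((k+q)n^{k-1})$.

Call a partition \emph{simple} if it can be reached from $([n]^k,\varnothing,\dots,\varnothing)$ in fewer than $m$ moves. Let $\cB$ be the family of all sets $A\cap C_i$, where $A$ is a cylinder intersection and $C_i$ is a part of a simple partition. Each such set is the one transferred at the last step of some sequence of exactly $m$ moves, so
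\[
|\cB|\leq\exp\bigl((k+q)mn^{k-1}\bigr)=\exp(n^k/m^2).
\]
Put each point of $[n]^k$ into $S$ independently with probability $p$. By Hoeffding's inequality, a given set $B\subseteq[n]^k$ violates
\begin{equation}\label{eq:disc}
|\mu(B\cap S)-p\mu(B)|\leq1/m
\end{equation}
with probability at most $2\exp(-2n^k/m^2)$. As $2\exp(-n^k/m^2)<1$, we may fix $S$ so that~\eqref{eq:disc} holds for all $B\in\cB$. Every cylinder intersection lies in $\cB$, so~\ref{it:non} follows.

For~\ref{it:col}, start from the partition $([n]^k,\varnothing,\dots,\varnothing)$. As long as some move increases the \emph{agreement} $\sum_i\mu(C_i\cap S_i)$ by more than $1/m$, perform such a move. The agreement lies in $[0,1]$, so we stop at a simple partition $(C_1,\dots,C_q)$.

Now let $A$ and $i$ be given, and put $B=A\cap C_i\in\cB$. The move $(A,i,j)$ would change the agreement by $\mu(B\cap S_j)-\mu(B\cap S_i)$. Since we have stopped, this is at most $1/m$ for every $j\in[q]$. Averaging over $j$ and applying~\eqref{eq:disc}, we obtain
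\[
\mu(A\cap S_i)\geq\mu(B\cap S_i)\geq\frac{\mu(B\cap S)}q-\frac1m\geq\frac pq\,\mu(B)-\frac2m.\qedhere
\]
\end{proof}

Our host has $R$ vertex classes, with a copy of $S$ between any $k$ of them.

\begin{construction}\label{con:G}
For $I=\{v_1<\dots<v_k\}\subseteq[R]$ and $y\in[n]^k$, let
\[
e(I,y)=\{(v_1,y_1),\dots,(v_k,y_k)\}.
\]
Given $S\subseteq[n]^k$, let $G$ be the $k$-uniform hypergraph on $[R]\times[n]$ whose edges are the sets $e(I,y)$ with $I\in\binom{[R]}k$ and $y\in S$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\begin{equation}\label{eq:values}
M=\binom tk,\qquad p=\frac1{2M},\qquad m=2(2qM)^{\ell+1}R^t,\qquad n=(k+q)m^3.
\end{equation}
Take $S$ from Lemma~\ref{lem:model} and $G$ from Construction~\ref{con:G}. Each of $2$, $k+q$, and $2qM$ is at most $(2qt)^k$, and $3\ell+7\leq10\ell$, so
\[
|V(G)|=Rn=2^3(k+q)(2qM)^{3\ell+3}R^{3t+1}\leq(2qt)^{10k\ell}R^{3t+1}.
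\]

Consider any $q$-coloring of the edges of $G$. For each $I\in\binom{[R]}k$, the sets
\[
S^I_i=\{y\in S: e(I,y)\text{ has color }i\},\qquad i\in[q],
\]
partition $S$. Let $(C^I_1,\dots,C^I_q)$ be the partition of $[n]^k$ supplied by Lemma~\ref{lem:model}\ref{it:col}.

Choose $x\in[n]^R$ uniformly at random, and write $x_I=(x_{v_1},\dots,x_{v_k})$ for $I=\{v_1<\dots<v_k\}$. Give each $I\in\binom{[R]}k$ the color $i$ for which $x_I\in C^I_i$. Whatever $x$ is, this coloring contains a monochromatic copy of $F$, by the definition of $R$. There are at most $R^t$ copies of $F$ in $\binom{[R]}k$, so we can fix a copy $F'$ and a color $i$ with
\begin{equation}\label{eq:start}
\PR\bigl(x_I\in C^I_i\text{ for all }I\in E(F')\bigr)\geq\frac1{qR^t}.
\end{equation}

List the $k$-subsets of $V(F')$ as $I_1,\dots,I_M$, beginning with the $\ell$ edges of $F'$, and put
\[
(U_s,W_s,w_s)=
\begin{cases}
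\bigl(C^{I_s}_i,\ S^{I_s}_i,\ p/q\bigr)&\text{if }s\leq\ell,\\[2pt]
\bigl([n]^k,\ [n]^k\setminus S,\ 1-p\bigr)&\text{if }s>\ell.
\end{cases}
\]
In both cases Lemma~\ref{lem:model} shows that every cylinder intersection $A$ satisfies
\begin{equation}\label{eq:swap}
\mu(A\cap W_s)\geq w_s\,\mu(A\cap U_s)-2/m.
\end{equation}
We replace the sets $U_s$ by the sets $W_s$ one at a time. For $0\leq s\leq M$, let $E_s$ be the event that
\[
x_{I_a}\in W_a\text{ for all }a\leq s\qquad\text{and}\qquad x_{I_a}\in U_a\text{ for all }a>s.
\]
Then $E_0$ is the event in~\eqref{eq:start}. If $E_M$ occurs, then the vertices $(v,x_v)$ with $v\in V(F')$ span an induced copy of $F$ in $G$ with all edges of color $i$. It therefore suffices to show that $\PR(E_M)>0$.

\begin{claim}\label{cl:step}
For $1\leq s\leq M$, we have $\PR(E_s)\geq w_s\PR(E_{s-1})-2/m$.
\end{claim}

\begin{proof}
Condition on the values $x_v$ with $v\notin I_s$, which leaves $x_{I_s}$ uniform on $[n]^k$. For each $a\neq s$, the events $E_{s-1}$ and $E_s$ impose the same requirement on $x_{I_a}$. Since $I_s\not\subseteq I_a$, this requirement ignores at least one coordinate of $x_{I_s}$. Grouping the requirements by an ignored coordinate, we see that the values of $x_{I_s}$ which meet all of them form a cylinder intersection $A$. The conditional probabilities of $E_{s-1}$ and $E_s$ are thus $\mu(A\cap U_s)$ and $\mu(A\cap W_s)$, respectively. Now apply~\eqref{eq:swap} and average over the conditioning.
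\end{proof}

Every $w_s$ lies in $[0,1]$, and $(1-p)^{M-\ell}\geq1-(M-\ell)p>1/2$. Applying Claim~\ref{cl:step} for $s=1,\dots,M$ and using~\eqref{eq:start} and~\eqref{eq:values}, we conclude that
\[
\PR(E_M)\geq\Bigl(\frac pq\Bigr)^{\ell}(1-p)^{M-\ell}\,\PR(E_0)-\frac{2M}m
>\frac1{2q(2qM)^\ell R^t}-\frac{2M}m=0.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The same proof works with $p=1/2$, $R=r(K_t^{(k)};q)$, and $m=4Mq(2q)^MR^t$, since the product of the $w_s$ is then at least $(2q)^{-M}$. This gives one host that serves for all $k$-uniform hypergraphs on $t$ vertices. For $k=2$ and $q\geq2$, the classical bound $R\leq q^{qt}$ shows that it has $q^{O(qt^2)}$ vertices. This matches the estimate that Balogh and Samotij~\cite{BS20} derived from their efficient container lemma, though it is much weaker than the bound for graphs in~\cite{ACDFM}.

The authors of~\cite{CDLRS} asked whether a pseudorandom host could replace their random one. In our argument, randomness is used only to obtain~\eqref{eq:disc} for the sets in $\cB$. We do not know an explicit construction of such a set $S$ with $n$ polynomial in $m$.

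\end{document}
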